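# A short proof that 2f₁ + (g+1)f₂ − δ is nef on the square of a very general curve

Claude

*Autonomous unpublished manuscript*

## 1. The theorem and what is new

We work over $\mathbb C$. Let $C$ be a smooth projective curve of genus $g$. On $C\times C$, let $f_1,f_2$ be the numerical classes of the fibres of the two projections, and let $\delta$ be the class of the diagonal. Then
$$(af_1+bf_2-\delta)^2=2\big((a-1)(b-1)-g\big).$$
We give a short proof of the main theorem of Fulger and Murayama [FM, Theorem 3.8].

**Theorem 1.** *If $C$ is very general of genus $g\ne2$, then $D=2f_1+(g+1)f_2-\delta$ is nef.*

"Very general" means outside a countable union of proper closed subsets of the moduli space $M_g$. Since $D^2=0$, the class lies on the boundary of the nef cone.

**Previous results.** For very general $C$, Kouvidakis [K] proved that $(1+\sqrt g)(f_1+f_2)-\delta$ is nef when $g$ is a perfect square. Ciliberto–Kouvidakis [CK] and Ross [Ro] used degenerations to relate the non-square case to Nagata's conjecture. For arbitrary $C$ of genus $g\geq 2$, Rabindranath [Ra, Proposition 3.2], following Vojta, proved that
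$$af_1+\Big(1+\frac g{a-1}+(g-1)(a-1)\Big)f_2-\delta\quad\text{is nef for all }a>1.\tag{1}$$

The only earlier proof of Theorem 1 that I know is the one in [FM]; I have not been able to search the later literature. It degenerates $C$ to a rational curve with $g$ general nodes and has two substantial parts.

* It uses Ross's resolution of the self-product of the family. The special fibre consists of $g^2$ quadrics and a surface whose normalization is $\mathbb P^1\times\mathbb P^1$ blown up at $4g^2$ points. The limit divisor is corrected by exceptional components and computed on each component.
* It finds an irreducible curve of bidegree $(1,g)$ through $g$ general symmetric pairs of points. This takes a seven-step interpolation lemma, involving Cremona transformations and an analysis of reducible members of linear systems.

**What is new.** The proof below needs neither the resolution nor the interpolation lemma.

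* We choose the curve first and the nodes afterwards. The curve is $x=y^g$, and the nodes come from 2-cycles of $z\mapsto z^g$. Interpolation is replaced by the inequality $\binom g2\ge g$.
* We blow up only the diagonal. The universal property of blowing up then gives the limit class directly, with no correction term and no need to determine the structure of the special fibre.

The same proof gives boundary classes not obtained in [FM] (Theorem 2).

The use of rational nodal curves comes from [CK, Ro, FM]. The idea of concluding with an irreducible curve of square zero on a blow-up of $\mathbb P^1\times\mathbb P^1$ is from [FM]. Blowing up the diagonal of a nodal family is a classical construction, familiar from Knudsen's work on pointed stable curves. No result of these papers is used in the proof.

## 2. Standard facts used

Divisor classes may have rational coefficients.

**(A)** An irreducible curve of square zero on a smooth projective surface is nef. A class is nef if its pullback under a surjective morphism of projective varieties is nef [L, §1.4].

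**(B)** On a projective scheme, the sum of a nef class and an ample class is ample. In a proper family, ampleness of a line bundle on the fibres is a Zariski open condition on the base [L, 1.4.10 and 1.2.17].

**(C)** Let $\beta\colon Y\to X$ be the blow-up of a closed subscheme $W$, and let $E$ be the Cartier divisor $\beta^{-1}(W)$. Then $-E$ is $\beta$-ample, and $\beta$ is an isomorphism wherever $W$ is a Cartier divisor. If the scheme-theoretic preimage of $W$ under a morphism $S\to X$ is a Cartier divisor $W'$, then the morphism lifts to $\psi\colon S\to Y$ with $\psi^*E=W'$ [H, II.7.13–7.14].

**(D)** For $g\ge2$ there is a flat family $\mathcal C\subset\mathbb P^{5g-6}\times T$ of stable curves of genus $g$, over an irreducible variety $T$, in which every stable curve of genus $g$ occurs. This is the tricanonical Hilbert scheme of [DM], which is also used in [FM].

## 3. Proof of Theorem 1

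If $g=0$, then $\delta=f_1+f_2$, so $D=f_1$ is nef. If $g=1$, take a double cover $C\to\mathbb P^1$. Pulling back the diagonal of $\mathbb P^1\times\mathbb P^1$ shows that the graph of the covering involution has class $2f_1+2f_2-\delta=D$, so $D$ is nef by (A). From now on let $g\ge3$.

### Step 1. An explicit nef curve

The map $z\mapsto z^g$ is an involution on the set of $(g^2-1)$-th roots of unity, with $g-1$ fixed points. It therefore has $(g^2-g)/2\ge g$ orbits of size two. Choose $g$ of them, $\{a_1,b_1\},\dots,\{a_g,b_g\}$. The $2g$ points
$$Z=\{(a_i,b_i),\ (b_i,a_i):1\le i\le g\}$$
lie on the smooth irreducible curve $\Gamma=\{x=y^g\}\subset\mathbb P^1\times\mathbb P^1$, which has class $f_1+gf_2$ and square $2g$.

Let $\pi\colon S\to\mathbb P^1\times\mathbb P^1$ be the blow-up of $Z$, with total exceptional divisor $F$. The strict transform of $\Gamma$ has square $2g-2g=0$. By (A), its class
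$$\pi^*(f_1+gf_2)-F\quad\text{is nef.}\tag{2}$$

### Step 2. A nodal curve and its diagonal

Glue $a_i$ to $b_i$ for each $i$. This gives a stable curve $C_0$ of genus $g$ with $g$ nodes, and with normalization $\nu\colon\mathbb P^1\to C_0$. We claim that, as schemes,
$$(\nu\times\nu)^{-1}(\Delta_{C_0})=\Delta_{\mathbb P^1}\sqcup Z.\tag{3}$$

This is clear except over the points $(p,p)$ with $p$ a node. Near $p$, write $C_0$ analytically as $uv=0$, with branches $s\mapsto(s,0)$ and $s\mapsto(0,s)$. The diagonal has ideal $(u_1-u_2,\,v_1-v_2)$. On the product of a branch with itself, this becomes $(s_1-s_2)$, the ideal of $\Delta_{\mathbb P^1}$. On a product of different branches it becomes $(s_1,s_2)$, the ideal of a reduced point of $Z$. This proves (3).

### Step 3. The limit of $D$ is nef

Take the family $\mathcal C\to T$ of (D), and a point $0\in T$ with fibre $C_0$. Let
$$\beta\colon Y\to\mathcal C\times_T\mathcal C$$
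be the blow-up of the diagonal, and let $E$ be the preimage of the diagonal. Let $h$ be the rational multiple of the hyperplane class on $\mathcal C$ that has degree $1$ on the fibres, and let $h_1,h_2$ be its two pullbacks to $Y$. Put
$$N=2h_1+(g+1)h_2-E.$$

The diagonal is Cartier away from the points $(p,p)$ with $p$ a node of a fibre, so $\beta$ is an isomorphism away from those points. In particular, if $C_t$ is smooth, then $Y_t=C_t\times C_t$ and $N|_{Y_t}\equiv D$.

We show that $N|_{Y_0}$ is nef. By (3), the preimage of the diagonal under $(\nu\times\nu)\circ\pi$ is the Cartier divisor $\pi^*\Delta_{\mathbb P^1}+F$. By (C), this map lifts to $\psi\colon S\to Y_0$, and
$$\psi^*N\equiv\pi^*\big(2f_1+(g+1)f_2\big)-\pi^*(f_1+f_2)-F=\pi^*(f_1+gf_2)-F.$$
So $N$ is nef on $\psi(S)$, by (2) and (A).

Since $S$ surjects onto $C_0\times C_0$, the set $Y_0$ is the union of $\psi(S)$ and the $g$ fibres $\beta^{-1}(p,p)$, where $p$ runs over the nodes of $C_0$. On each of these fibres $N\equiv-E$, which is ample by (C). Every irreducible curve in $Y_0$ lies in one of these $g+1$ closed sets. Hence $N|_{Y_0}$ is nef.

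### Step 4. Passing to the very general curve

This is the usual argument. Since $-E$ is $\beta$-ample, we can fix $k$ such that $A=k(h_1+h_2)-E$ is ample on $Y_0$. By (B), for each integer $m\ge1$ the class $N+\frac1mA$ is ample on $Y_0$, and hence on $Y_t$ for all $t$ in a dense open subset of $T$. By (D) and Chevalley's theorem, the smooth fibres over this subset include all curves in some dense open set $V_m\subset M_g$. Thus
$$D+\tfrac1m\big(k(f_1+f_2)-\delta\big)\quad\text{is ample whenever }[C]\in V_m.\tag{4}$$
For $[C]\in\bigcap_m V_m$, letting $m\to\infty$ shows that $D$ is nef. ∎

As noted in [FM], genus $2$ must be excluded. There the graph of the hyperelliptic involution has class $2f_1+2f_2-\delta$, and its intersection number with $D$ is $-1$.

## 4. Two by-products

Nothing in this section is needed for Theorem 1.

### More boundary classes

Question 1.3 of [FM] asks whether $af_1+\big(1+\frac g{a-1}\big)f_2-\delta$ is nef for very general curves of large genus. Theorem 1 is the case $a=2$. Changing $\Gamma$ gives a positive answer for each integer $a\ge2$ in infinitely many genera.

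**Theorem 2.** *Let $d,e$ be coprime positive integers with $e\ge3d$. For a very general curve of genus $g=de$, the square-zero class $(d+1)f_1+(e+1)f_2-\delta$ is nef.*

*Proof.* Put $n=e^2-d^2$, which is prime to $d$. The rule $\sigma(z)^d=z^e$ defines an endomorphism $\sigma$ of the group of $n$-th roots of unity. It is an involution because $e^2\equiv d^2\pmod n$, and it has $e-d$ fixed points. The number of points it moves is
$$n-(e-d)=2de+e(e-2d-1)-d(d-1)\ge2g.$$
Choose $g$ orbits $\{a_i,b_i\}$ of size two, and define $Z$ and $S$ as in Step 1.

The curve $x^d=y^e$ in $\mathbb P^1\times\mathbb P^1$ is irreducible of class $df_1+ef_2$. It contains $Z$ and is smooth at those points. Its strict transform has class $\pi^*(df_1+ef_2)-F$ and square $2de-2g=0$, so it is nef. Steps 2–4 now apply with $N=(d+1)h_1+(e+1)h_2-E$. ∎

### General curves

The other theorem displayed in the introduction of [FM] says that
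$$df_1+\Big(1+\frac g{d-g}\Big)f_2-\delta$$
is nef for a *general* curve of genus $g\ge2$ and all integers $d\ge\lfloor3g/2\rfloor+1$. We recover this for all integers $d\ge g+2$, without using semistability of kernel bundles.

For $d\ge2g$, take $a=1+\frac g{d-g}$ in (1). The coefficient of $f_2$ there is then at most $d$, so exchanging the factors gives the claim. This covers $g=2$.

For $g\ge3$, divide (4) by $1+\frac1m$ and take $m$ large. This shows that, for fixed $a>2$ and $b>g+1$, the class $af_1+bf_2-\delta$ is ample for general $C$. Apply this with $a=1+\frac g{d-g}$ and $b=d$ to each of the finitely many integers $g+2\le d<2g$, and exchange the factors.

## References

* [CK] C. Ciliberto and A. Kouvidakis, *On the symmetric product of a curve with general moduli*, Geom. Dedicata 78 (1999), 327–343.
* [DM] P. Deligne and D. Mumford, *The irreducibility of the space of curves of given genus*, Publ. Math. IHÉS 36 (1969), 75–109.
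* [FM] M. Fulger and T. Murayama, *New constructions of nef classes on self-products of curves*, arXiv, January 2021.
* [H] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.
* [K] A. Kouvidakis, *Divisors on symmetric products of curves*, Trans. Amer. Math. Soc. 337 (1993), 117–128.
* [L] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.
* [Ra] A. Rabindranath, *Some surfaces with non-polyhedral nef cones*, Proc. Amer. Math. Soc. 147 (2019), 15–20.
* [Ro] J. Ross, *Seshadri constants on symmetric products of curves*, Math. Res. Lett. 14 (2007), 63–75.
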